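# Privacy Alone Can End Information Cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Publishing choices with privacy noise makes each choice less informative. We show that it can nevertheless turn a society that never learns into one that learns completely. Agents are Bayesian and self-interested, and the platform only adds independent Laplace noise to their actions. Some agents read the whole record and the others read part of it. On the networks we study, bounded signals never lead to learning when actions are public. With privacy and binary signals, a society divided into communities learns the state if and only if there are infinitely many communities. This holds however weak the noise is. When some agents read only a digest of recent reports, we give an exact series test for learning and the order of growth of the public belief, for all symmetric bounded signals and all equilibria. Logarithmic digests produce an explicit critical privacy level. With Gaussian signals and bounded digests, privacy reduces the expected time to reach a log-likelihood threshold from superpolynomial to linear. We also characterize the networks that learn under personalized privacy when signals are unbounded.

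**Keywords:** sequential learning, differential privacy, information cascade, social network, stopping time

## 1. Introduction

People who choose in turn consult the choices made before them. Once that record is convincing enough, they follow it whatever their own evidence says. The record then stops improving, and an early mistake becomes permanent (Banerjee 1992, Bikhchandani et al. 1992). A platform that protects its users by randomizing the record changes this process.

Liu and Rahimian (2025) propose that such protection can be a tool for improving collective learning. With Gaussian signals, their smooth randomized response makes the public log-likelihood ratio grow like $\log n$, or like $n^{1/4}$ under personalized privacy, instead of $\sqrt{\log n}$. That mechanism consults the agent's raw signal, so its output contains information that her chosen action does not. In their binary model, where only the action is randomized, wrong cascades persist. A basic question therefore remains: can privacy by itself improve learning, when the platform does nothing but add noise to actions chosen by rational agents?

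We show that it can. The reason is that people do not all read the same reports. Without noise, a herd looks unanimous in every part of the record. With noise, someone who sees only part of the record occasionally finds it ambiguous, and then rationally acts on her own signal. Those who read everything can recognize these occasions and learn from them.

Ambiguity has two sources. A short digest can be balanced by chance. A community that follows a long stream of reports can mistake noise for a change of opinion among the better informed. The first effect requires sufficiently strong privacy relative to the digest length. The second reinforces itself, and operates at every privacy level.

### 1.1. Main related work

Smith and Sørensen (2000) show that fully observed agents learn with unbounded signals and fail with bounded ones. Observation noise does not remove this failure, although it affects the probability of a wrong cascade nonmonotonically (Le et al. 2017, Liu and Rahimian 2025). Vives (1993) shows that noisy observation makes rational learning slow. Zhang et al. (2013) study flipped messages under bounded and complete memory, and Zhao (2026) also studies social learning under garbling. Hann-Caruthers et al. (2018) and Rosenberg and Vieille (2019) analyze speed and efficiency without noise.

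Other work prevents wrong herds by changing behavior or information. Peres et al. (2020) introduce agents who ignore the history, and Arieli et al. (2025) obtain faster learning from misspecified agents. Sgroi (2002) withholds the history from early agents. Brandl et al. (2026) establish limits on what disclosure and transfers can achieve.

The closest idea is due to Acemoglu et al. (2011): agents with nonpersuasive neighborhoods can supply information to agents who observe everyone. Their bounded-signal analysis is revisited in arXiv:2612.33492, and arXiv:2612.21919 constructs a deterministic network that learns from bounded signals without noise. We use the same division of labor. Our networks, however, provably fail without noise, and the informative agents are created in equilibrium by the privacy mechanism.

Our proofs use the overturning principle of Smith and Sørensen (2000) and the improvement principle of Banerjee and Fudenberg (2004) and Acemoglu et al. (2011). We view a community as a Bayesian change detector, in the spirit of Shiryaev (1963).

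### 1.2. Main contribution

Table 1 compares public and privatized actions, holding the network and the signals fixed. The principal results are Theorems 3.2 and 3.3. To our knowledge, they are the first in which noise added to rational agents' actions converts failure of learning into complete learning. Both give necessary and sufficient conditions within their class of networks.

| Setting | Public actions | Privatized actions |
|---|---|---|
| Binary signals, infinitely many communities | State not revealed | State revealed for every $\varepsilon$ |
| Bounded signals, $j$th digest of size $\lceil\kappa\log(j+1)\rceil$ | No learning | Learning iff $\kappa I(\varepsilon)\le1$ |
| Gaussian signals, bounded digests | $\mathbb E\tau_B$ superpolynomial | $\mathbb E\tau_B=\Theta(B)$ |
| Unbounded signals, any network | Learning iff $\max N(n)\to\infty$ (Acemoglu et al. 2011) | Learning iff $\sum_{m\in N(n)}\varepsilon_m^2\to\infty$ |

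*Table 1. Here $I(\varepsilon)=\varepsilon/2-\log(1+\varepsilon/2)$, $N(n)$ is the set of agents observed by agent $n$, and $\tau_B$ is the time at which the public log-likelihood ratio reaches magnitude $B$.*

Section 2 gives the model, Section 3 treats bounded signals, and Section 4 treats Gaussian and other unbounded signals. Section 5 concludes. All proofs are in the appendix.

## 2. A Model of Rational Learning from Private Reports

The state $\theta\in\{-1,+1\}$ is uniform, and $\mathbb P_\theta$ denotes probability conditional on it. Agents $n=1,2,\dots$ receive conditionally i.i.d. signals whose two laws are distinct and mutually absolutely continuous. We identify a signal with its log-likelihood ratio $s_n$.

Signals are symmetric: the law of $s_n$ in one state is the law of $-s_n$ in the other. Let $b=\operatorname{ess\,sup}|s_n|$. Signals are *bounded* if $b<\infty$. They are *binary* if $s_n=\pm b$, in which case their accuracy is $p=e^b/(1+e^b)$.

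Agent $n$ takes an action $a_n\in\{-1,+1\}$, and the platform publishes
$$x_n=a_n+\xi_n,$$
where the $\xi_n$ are independent with density $(\varepsilon/4)e^{-\varepsilon|y|/2}$. This is the Laplace mechanism (Dwork et al. 2006). Write $Q_\pm$ for the law of a report given action $\pm1$, and $\psi_\pm$ for its density. Then
$$\psi_+(x)/\psi_-(x)=e^{\varepsilon\hat x},\qquad \hat x=\max\{-1,\min\{x,1\}\}.$$
Noise is drawn once per action, so the entire record is $\varepsilon$-differentially private with respect to each agent's signal and action. The value $\varepsilon=\infty$ means $x_n=a_n$.

The network is deterministic and commonly known. Agent $n$ sees her signal and the reports of a set $N(n)\subseteq\{1,\dots,n-1\}$, which we call her *view*. Let $\lambda_n$ be the log-likelihood ratio of her view. She minimizes $e_n=\mathbb P(a_n\ne\theta)$, so in equilibrium $a_n$ is the sign of $\lambda_n+s_n$. Equilibria exist by induction on $n$ and differ only in how ties are broken.

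Let $\mathcal F_n=\sigma(x_1,\dots,x_n)$, and let $\ell_n$ be the log-likelihood ratio of these reports. The platform's stopping time is $\tau_B=\inf\{n:|\ell_n|\ge B\}$.

**Definition 2.1 (Learning).** The record is *revealing* if $\theta\ell_n\to\infty$ almost surely. *Asymptotic learning* occurs if $e_n\to0$.

Liu and Rahimian (2025) define asymptotic learning for released reports. We define it for actions, since our reports remain noisy forever.

**Definition 2.2 (Mixed Network).** Agent $n$ is a *reader* if $N(n)=\{1,\dots,n-1\}$. A network is *mixed* if every non-reader immediately follows a reader and observes that reader's report.

## 3. Bounded Signals and Information Cascades

We begin with the benchmark in which actions are public.

**Theorem 3.1 (Failure of Learning without Privacy).** *Let signals be bounded, let the network be mixed, and let $\varepsilon=\infty$. In every equilibrium, $\sup_n\mathbb E[\theta\ell_n]<\infty$ and $\inf_n e_n>0$. In particular, the record is not revealing.*

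Partial observation is thus not enough to prevent a cascade. If readers became accurate, their actions would persuade everyone else, and the supply of information would stop.

### 3.1. Main Result for Community Networks

In a *community network*, agents arrive in pairs consisting of a reader followed by a *local*. The pairs are partitioned into communities, each containing infinitely many pairs. Community $f$ starts with an *archive* consisting of the $m_f\ge0$ reports just before its first pair. No report lies in infinitely many archives. A local sees her community's archive and all earlier reports from her community. Every community network is mixed.

**Theorem 3.2 (Every Privacy Level Ends Cascades).** *Consider a community network with binary signals, in which indifferent agents follow their signals. For every $\varepsilon\in(0,\infty)$, the record is revealing if and only if there are infinitely many communities. Asymptotic learning occurs if and only if, in addition, $m_f\to\infty$.*

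Together, Theorems 3.1 and 3.2 show that an arbitrarily small amount of noise changes the long-run outcome completely. Locals need not be poorly informed. Suppose communities open slowly, receive pairs in rotation, and take the latest half of the record as their archives. Then the fraction of the record that locals see can tend to zero as slowly as we wish.

The proof is a feedback argument. Suppose a cascade has formed, and let $S$ be the probability that anyone ever again acts on her signal. Such an agent overturns the cascade with probability bounded below. Communities therefore typically assign probability at least of order $S$ to an eventual reversal.

A Bayesian observer who anticipates a reversal can also be fooled by noise, and we show that a false alarm has probability at least of the same order. A false alarm makes a local act on her signal. With $d$ communities receiving independent noise, this gives
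$$S\ge1-e^{-cdS}.$$
For large $d$, the inequality has no small positive solution. Noise excludes $S=0$, so the cascade cannot become permanent.

### 3.2. Main Results for Digest Networks

In a *digest network*, round $j$ consists of $k_j\ge1$ readers followed by one *skimmer*, who sees only those $k_j$ reports. Digest networks are also mixed. Let $n_j$ be the last agent of round $j$, and put
$$I(\varepsilon)=\frac\varepsilon2-\log\Big(1+\frac\varepsilon2\Big),\qquad \delta(k)=\frac{e^{-kI(\varepsilon)}}{\sqrt k},\qquad \Delta_j=\sum_{i\le j}\delta(k_i).$$
Up to constants, $\delta(k)$ is the probability that noise makes $k$ identical actions look evenly divided.

**Theorem 3.3 (Exact Criterion and Speed of Learning).** *Let signals be bounded and $\varepsilon\in(0,\infty)$. There are $c,C>0$ such that, on every digest network and in every equilibrium,*
$$c(1+\Delta_j)\le\mathbb E[\theta\ell_{n_j}]\le C(1+\Delta_j),\qquad \mathbb P(\theta\ell_{n_j}\le0)\le Ce^{-c\Delta_j}.$$
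*The record is revealing if and only if $\sum_j\delta(k_j)=\infty$. Asymptotic learning occurs if and only if, in addition, $k_j\to\infty$.*

In the simplest case, odd agents see everything and even agents see only their predecessor. The expected evidence $\mathbb E[\theta\ell_n]$ is then bounded without privacy and grows linearly at every privacy level.

If all $k_j$ are even, Theorem 3.3 also holds for binary randomized response with flip probability $1/(1+e^\varepsilon)$, taking $I(\varepsilon)=\log\cosh(\varepsilon/2)$. This is the mechanism under which Liu and Rahimian (2025) find persistent cascades when everyone is a reader.

**Corollary 3.4 (Critical Privacy Level).** *In Theorem 3.3, let $k_j=\lceil\kappa\log(j+1)\rceil$ with $\kappa>0$, and define $\varepsilon^*$ by $\kappa I(\varepsilon^*)=1$. Asymptotic learning occurs if and only if $\varepsilon\le\varepsilon^*$. For $\varepsilon<\varepsilon^*$, both $\mathbb E[\theta\ell_n]$ and $\sum_{t\le n}e_t$ equal $n^{1-\kappa I(\varepsilon)+o(1)}$. For $\varepsilon>\varepsilon^*$, $\sum_{t\le n}e_t=\Theta(n)$.*

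As $\varepsilon$ rises to $\varepsilon^*$, the exponent of the expected number of mistakes falls to zero. Beyond $\varepsilon^*$ it is one. A platform concerned with long-run welfare should choose privacy slightly stronger than the critical level.

## 4. Learning Efficiency with Unbounded Signals

### 4.1. Stopping Times with Gaussian Signals

With Gaussian signals, the main concern is how long the platform must wait for a confident decision.

**Theorem 4.1 (Expected Stopping Times).** *Consider Gaussian signals on a digest network, in any equilibrium, as $B\to\infty$.*

*(a) If $\varepsilon=\infty$, then $\mathbb E\tau_B\ge\exp(c\log^2B)$ for some $c>0$.*

*(b) If $\varepsilon<\infty$ and the $k_j$ are bounded, then $\mathbb E\tau_B=\Theta(B)$.*

*(c) If $\varepsilon<\infty$ and $\kappa:=\limsup_j k_j/\log j<1/I(\varepsilon)$, then $\mathbb E\tau_B\le B^{1/(1-\kappa I(\varepsilon))+o(1)}$.*

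*Parts (b) and (c) also hold for bounded signals.*

The order in (b) is optimal under local differential privacy, because one report moves $\ell_n$ by at most $\varepsilon$. If $k_j\to\infty$ and $k_j=o(\log j)$, the stopping time is $B^{1+o(1)}$, and the next theorem shows that asymptotic learning also occurs. For comparison, smooth randomized response with full observation gives stopping times exponential in $B$ under a common budget and of order $B^4$ under uniformly distributed budgets (Liu and Rahimian 2025).

### 4.2. Arbitrary Networks with Personalized Privacy

Privacy can also destroy learning. A short adaptation of the improvement principle shows exactly when this happens. Let agent $m$ have a publicly known budget $\varepsilon_m\in(0,\bar\varepsilon]$, where $\bar\varepsilon<\infty$.

**Theorem 4.2 (Asymptotic Learning under Personalized Privacy).** *With unbounded signals on any network, asymptotic learning occurs in every equilibrium if $\sum_{m\in N(n)}\varepsilon_m^2\to\infty$, and in no equilibrium otherwise.*

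Under a common budget the condition is $|N(n)|\to\infty$. A line of agents who each observe one predecessor therefore learns without privacy and fails with it.

## 5. Conclusions

Privacy noise can end information cascades without overriding any agent's choice or consulting her signal. It does so by making agents with partial views occasionally doubt a herd, while agents with complete views collect the evidence that this doubt releases.

Our positive results for bounded signals rely on readers who see the whole record and know the network. Theorem 3.2 is limited to binary signals and gives no rate. Extending it to all bounded signals, and characterizing all networks on which privacy restores learning, remain open.

## References

Acemoglu D, Dahleh MA, Lobel I, Ozdaglar A (2011) Bayesian learning in social networks. *Rev. Econom. Stud.* 78(4):1201–1236.

Arieli I, Babichenko Y, Müller S, Pourbabaee F, Tamuz O (2025) The hazards and benefits of condescension in social learning. *Theoret. Econom.* 20(1):27–56.

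arXiv:2612.21919 (2026) Social learning on deterministic networks.

arXiv:2612.33492 (2026) Comment on "Bayesian Learning in Social Networks": Social learning with bounded beliefs.

Banerjee AV (1992) A simple model of herd behavior. *Quart. J. Econom.* 107(3):797–817.

Banerjee A, Fudenberg D (2004) Word-of-mouth learning. *Games Econom. Behav.* 46(1):1–22.

Bikhchandani S, Hirshleifer D, Welch I (1992) A theory of fads, fashion, custom, and cultural change as informational cascades. *J. Political Econom.* 100(5):992–1026.

Brandl F, Huang W, Jain A (2026) On the inefficiency of social learning. arXiv:2602.08812.

Durrett R (2019) *Probability: Theory and Examples*, 5th ed. Cambridge University Press.

Dwork C, McSherry F, Nissim K, Smith A (2006) Calibrating noise to sensitivity in private data analysis. *Theory of Cryptography*, 265–284.

Hann-Caruthers W, Martynov VV, Tamuz O (2018) The speed of sequential asymptotic learning. *J. Econom. Theory* 173:383–409.

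Le TN, Subramanian VG, Berry RA (2017) Information cascades with noise. *IEEE Trans. Signal Inform. Process. Netw.* 3(2):239–251.

Liu Y, Rahimian MA (2025) Privacy-aware sequential learning. arXiv:2502.19525.

Peres Y, Rácz MZ, Sly A, Stuhl I (2020) How fragile are information cascades? *Ann. Appl. Probab.* 30(6):2796–2814.

Rosenberg D, Vieille N (2019) On the efficiency of social learning. *Econometrica* 87(6):2141–2168.

Sgroi D (2002) Optimizing information in the herd: Guinea pigs, profits, and welfare. *Games Econom. Behav.* 39(1):137–166.

Shiryaev AN (1963) On optimum methods in quickest detection problems. *Theory Probab. Appl.* 8(1):22–46.

Smith L, Sørensen P (2000) Pathological outcomes of observational learning. *Econometrica* 68(2):371–398.

Vives X (1993) How fast do rational agents learn? *Rev. Econom. Stud.* 60(2):329–347.

Zhang Z, Chong EKP, Pezeshki A, Moran W (2013) Hypothesis testing in feedforward networks with broadcast failures. *IEEE J. Sel. Topics Signal Process.* 7(5):797–810.

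Zhao Z (2026) Social learning against garbling. arXiv:2608.16599.

# Appendix

Constants $c,C>0$ depend only on $\varepsilon$ and the signal law unless indicated, and may change between occurrences. We write KL for Kullback–Leibler divergence, TV for total variation, and $h^2(\mu,\nu)=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$. We use the standard inequalities
$$h^2\le2\,\mathrm{TV},\qquad h^2\le\mathrm{KL}\le\chi^2,\qquad \mu(A)\le2\nu(A)+2h^2(\mu,\nu).$$

## A. Preliminary Lemmas

Lemmas A.1, A.3 and A.4(b) assume $\varepsilon<\infty$.

**Lemma A.1 (One Report).** *Let $\mathcal G$ be generated by some reports before $n$, and let $\alpha_\pm=\mathbb P_{\pm1}(a_n=+1\mid\mathcal G)$. Observing $x_n=x$ adds*
$$\varphi(x)=\log\frac{\alpha_+e^{\varepsilon\hat x}+1-\alpha_+}{\alpha_-e^{\varepsilon\hat x}+1-\alpha_-}$$
*to the log-likelihood ratio of $\mathcal G$. This function is monotone and $\varepsilon$-Lipschitz, with $\varphi(0)=0$ and $|\varphi|\le\min\{\varepsilon,C|\alpha_+-\alpha_-|\}$. Both KL and $h^2$ between the two conditional laws of $x_n$ are within constant factors of $(\alpha_+-\alpha_-)^2$.*

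*Proof.* The two densities are $\alpha_\pm\psi_++(1-\alpha_\pm)\psi_-$, which gives the formula. On $(-1,1)$, $\varphi'$ is $\varepsilon$ times a difference of two numbers in $[0,1]$, and has the sign of $\alpha_+-\alpha_-$. The densities differ by $(\alpha_+-\alpha_-)(\psi_+-\psi_-)$, and each is within a factor $e^\varepsilon$ of $\psi_+$. The remaining bounds follow. ∎

The same computation gives
$$\mathrm{KL}\big((1-q)Q_++qQ_-\,\|\,Q_+\big)\le Cq^2.\tag{1}$$

Given the past, every report has density at least $c$ on $[-2,2]$. Hence an adaptive prescription that confines at most $J$ reports to subintervals of $[-2,2]$ of length at least $\omega$ is met with probability at least $(c\omega)^J$. We call this *steering*.

Define
$$g_n=\mathbb P_{+1}(a_n=+1\mid\mathcal F_{n-1})-\mathbb P_{-1}(a_n=+1\mid\mathcal F_{n-1}),\qquad V_n=\sum_{t\le n}g_t^2.$$
The quantity $g_n$ is a function of agent $n$'s view, and vanishes when $|\lambda_n|>b$. Put $\beta=\min\{b/2,1\}$.

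**Lemma A.2 (Responsiveness).** *If $\lambda_n\ge0$, then $\mathbb P_\theta(a_n=-1\mid\mathcal F_{n-1})\le Cg_n$ in both states, and symmetrically if $\lambda_n\le0$. There is $g_0>0$ such that $g_n\ge g_0$ whenever $|\lambda_n|\le\beta$.*

*Proof.* Condition on $\mathcal F_{n-1}$ and suppose $\lambda_n\ge0$. The agent chooses $-1$ on a lower tail of her signal with threshold at most zero. Therefore
$$\mathbb P_{+1}(a_n=-1)=\mathbb E_{-1}[e^{s_n};a_n=-1]\le\rho\,\mathbb P_{-1}(a_n=-1),$$
where $\rho=\mathbb E_{-1}[e^{s_n}\mid s_n\le0]<1$. Thus $g_n\ge(1-\rho)\mathbb P_{-1}(a_n=-1)$. If $\lambda_n\le\beta$, the last probability is at least $\mathbb P_{-1}(s_n<-\beta)>0$. ∎

**Lemma A.3 (Accumulated Information).** *We have $c\,\mathbb EV_n\le\mathbb E[\theta\ell_n]\le C\,\mathbb EV_n$. For some $c_0>0$, $\exp(-\theta\ell_n/2+c_0V_n)$ is a supermartingale under $\mathbb P_\theta$. Moreover,*
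$$\sum_n\mathbb E\big[g_n^2e^{-\theta\ell_{n-1}/2}\big]\le C.\tag{2}$$

*Proof.* The conditional drift of $\theta\ell_n$ is the KL divergence in Lemma A.1. The conditional mean of $e^{-\theta(\ell_n-\ell_{n-1})/2}$ is $1-h^2/2\le1-c_0g_n^2$. This gives the supermartingale, and telescoping gives (2). ∎

**Lemma A.4 (Error Bounds).**

*(a) If one of the two KL divergences between the laws of agent $n$'s view is at most $K$, then $e_n\ge ce^{-K}$.*

*(b) For nonempty $A\subseteq N(n)$, let $W=\sum_{m\in A}\varepsilon_m^2$ and $w_m=\varepsilon_m^2/W$. From the reports in $A$ alone, one can guess $\theta$ with error at most $\sum_{m\in A}w_me_m+\sqrt{2/W}$.*

*Proof.* (a) By Jensen's inequality, the affinity $\int\sqrt{d\mathbb P_{+1}d\mathbb P_{-1}}$ of the view is at least $e^{-K/2}$. The private signal multiplies it by a positive constant. The Bayes error is at least one quarter of the squared affinity.

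(b) Let $y=\sum w_mx_m$ and $\bar a=\sum w_ma_m$. Then $\mathbb E(y-\bar a)^2=8/W$. Guess $+1$ with probability $(1+\hat y)/2$. Since $\bar a\in[-1,1]$, the error is at most $\frac12\mathbb E(1-\theta\bar a)+\frac12\mathbb E|y-\bar a|$, which gives the bound. ∎

Finally, $\mathbb E[\theta\mid\mathcal F_n]=\tanh(\ell_n/2)$, and $\theta\ell_n$ is a submartingale in each state. Optional stopping gives, with or without noise,
$$B\tanh(B/2)\,\mathbb P(\tau_B\le n)\le\mathbb E[\theta\ell_n].\tag{3}$$
In particular, the record is not revealing if $\mathbb E[\theta\ell_n]$ is bounded.

## B. Proof of Theorem 3.1: Failure of Learning without Privacy

Let $\eta_n$ be one half of $h^2$ between the two conditional laws of $a_n$ given $\mathcal F_{n-1}$. It is a function of agent $n$'s view. Telescoping $e^{-\theta\ell_n/2}$ as in Lemma A.3 gives
$$\sum_n\mathbb E[\eta_ne^{-\theta\ell_{n-1}/2}]\le1.$$
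Fix $\Lambda>0$. For a reader, $\lambda_n=\ell_{n-1}$, so
$$\mathbb E[\eta_n;|\lambda_n|\le\Lambda]\le e^{\Lambda/2}\,\mathbb E[\eta_ne^{-\theta\ell_{n-1}/2}].$$

A non-reader observes $a_{n-1}$. When $|\lambda_n|\le\Lambda$, her view assigns probability at least $1/(1+e^\Lambda)$ to $a_{n-1}\ne\theta$. Agent $n-1$ is a reader and acts optimally, so $a_{n-1}\ell_{n-1}\ge0$. Thus $a_{n-1}\ne\theta$ implies $\theta\ell_{n-1}\le0$, and
$$\mathbb E[\eta_n;|\lambda_n|\le\Lambda]\le(1+e^\Lambda)\,\mathbb E[\eta_n;a_{n-1}\ne\theta]\le(1+e^\Lambda)\,\mathbb E[\eta_ne^{-\theta\ell_{n-1}/2}].$$
Summing over all agents, for any signal law,
$$\sum_n\mathbb E[\eta_n;|\lambda_n|\le\Lambda]\le1+e^\Lambda.\tag{4}$$

For bounded signals take $\Lambda=b$. An action is uninformative when $|\lambda_n|>b$. Otherwise its likelihood ratio lies in $[e^{-b},e^b]$, so its KL divergence is at most $C\eta_n$. Hence $\mathbb E[\theta\ell_n]\le C$ for all $n$. This expectation is the average of the two KL divergences of the record, so Lemma A.4(a) and (3) complete the proof. ∎

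## C. Proof of Theorem 3.2: Every Privacy Level Ends Cascades

Call agent $n$ *responsive* if $|\lambda_n|\le b$. A responsive agent follows her signal. Any other agent plays the sign of $\lambda_n$, and her report does not move $\ell$.

A responsive agent's report moves $\ell$ by the function $\varphi$ of Lemma A.1 with $(\alpha_+,\alpha_-)=(p,1-p)$. Let $\gamma=\varphi(1)=-\varphi(-1)>0$ for this function.

For a community $f$ that has opened, let $\mathcal G_t^f$ be generated by its archive and its reports up to time $t$. Let $\lambda_t^f$ be the corresponding log-likelihood ratio. A local's report moves $\lambda^f$ and $\ell$ by the same amount.

**Limiting behavior.** If infinitely many agents are responsive, then $V_n\to\infty$, and convergence of the supermartingale in Lemma A.3 gives $\theta\ell_n\to\infty$. Otherwise $\ell_n$ is eventually constant, and $|\ell_\infty|>b$ because readers keep arriving.

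In both cases, readers eventually all take the action $a_\infty=\operatorname{sign}\ell_\infty$, and $\mathbb P(\theta=a_\infty\mid\mathcal F_\infty)>p$. By the strong law of large numbers, a community can recover $a_\infty$ by averaging its readers' reports. Consequently,
$$a_\infty\lambda^f_\infty>b\quad\text{almost surely, for every }f.\tag{5}$$

If there are finitely many communities, (5) shows that only finitely many agents are responsive. Then $\ell_\infty$ is finite, and
$$\liminf_n e_n\ge\mathbb E\big[(1+e^{|\ell_\infty|+b})^{-1}\big]>0.$$
This proves that infinitely many communities are necessary. For sufficiency we need two lemmas.

**Lemma C.1 (One Responsive Agent Can Reverse a Cascade).**

*(a) If $\ell_t\le b$, then $\mathbb P(a_\infty=-1\mid\mathcal F_t)\ge c$.*

*(b) For each $L>b$ there is $c_L>0$ such that, if $\ell_t\le L$ and agent $t+1$ is responsive, then $\mathbb P(a_\infty=-1\mid\mathcal F_t)\ge c_L$.*

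*Proof.* (a) Steer every responsive agent's report into $[-2,-1]$ until $\ell\le0$. Each such report lowers $\ell$ by $\gamma$, and every reader is responsive in the meantime. At most $\lceil b/\gamma\rceil$ reports are steered.

At that point the posterior probability of $\theta=+1$ is at most $1/2$. Its limit exceeds $p$ on $\{a_\infty=+1\}$. By the martingale property, this event has conditional probability at most $1/(2p)<1$.

(b) By (a), it suffices to steer $\ell$ to a value at most $b$. We may assume $\ell_t>b$, so agent $t+1$ is a local of some community $f$.

We first show that the next reader of $f$ is informative to that community whenever $|\lambda^f|\le b/2$. Let $\pi$ be the community's posterior probability of $+1$, and define $\alpha_\pm$ relative to its information. The reader could follow her signal, so
$$p\le\pi\alpha_++(1-\pi)(1-\alpha_-)\le\max\{\pi,1-\pi\}+\min\{\pi,1-\pi\}(\alpha_+-\alpha_-).$$
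Since $\max\{\pi,1-\pi\}\le e^{b/2}/(1+e^{b/2})<p$, we get $\alpha_+-\alpha_-\ge c$. Her report can therefore raise $\lambda^f$ by any amount in $[0,\gamma']$, for a constant $\gamma'>0$.

Set
$$\zeta=\tfrac12\min\{\gamma,\gamma',b/4\},\qquad J=\lceil2(L+b)/\zeta\rceil,\qquad \omega=\zeta/(2J+1).$$
Apply the following prescription, stopping as soon as $\ell\le b$.

1. Until $|\lambda^f|\le b/4$ for the first time, each local report of $f$ moves $\lambda^f$ toward zero by an amount in $[\zeta,2\zeta]$. Each reader report of $f$ moves it toward zero by an amount in $[0,2\zeta]$.
2. Thereafter, each reader report of $f$ raises $\lambda^f$ by an amount within $\omega$ of $\zeta$. Each local report of $f$ lowers it by an amount within $\omega$ of $\zeta$.
3. Throughout, the reports of responsive locals in other communities lie in $[-2,-1]$.

Before stopping, readers are unresponsive and do not move $\ell$. Phase 1 uses a bounded number of reports and raises $\ell$ by at most $b$. Every local report in phase 2, and every report under item 3, lowers $\ell$ by at least $\zeta/2$. There are thus at most $J$ of these before stopping.

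During phase 2, $|\lambda^f|\le b/4+\zeta+(2J+1)\omega\le b/2$. The locals of $f$ therefore remain responsive, and the prescribed moves remain possible. By Lemma A.1, each prescription holds on an interval whose length is bounded below in terms of $L$. Steering proves the claim. ∎

**Lemma C.2 (False Alarms).** *Let $T$ be an even time by which community $f$ has opened. Suppose $\lambda_T^f>b$, and put $M_T^f=\mathbb P(a_\infty=-1\mid\mathcal G_T^f)$. Evaluate the community's equilibrium belief on future reports drawn independently from $Q_+$. With probability at least $cM_T^f$, this belief leaves $(b,\infty)$ and its first value outside lies in $[-b,b]$.*

*Proof.* Condition on $\mathcal G^f_T$ throughout, and write $M=M_T^f$. We may assume $M>0$. Let $\tau$ be the first time after $T$ with $\lambda^f\le b$. Before $\tau$ the locals of $f$ play $+1$, so only readers' reports move the belief.

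Let $P^\tau$ be the true law of the community's reports stopped at $\tau$, and $P^\tau_\theta$ its version given $\theta$. Let $Q^\tau$ be the stopped law under independent draws from $Q_+$. Define
$$D=\{\ell_t\le b\text{ for some }t\ge T\}.$$
By Lemma C.1(a) and (5),
$$\mathbb P(D)\le CM,\qquad P^\tau(\tau<\infty)\ge M.\tag{6}$$

Outside $D$, every reader after $T$ plays $+1$, so the stopped reports equal $1+\xi_t$. Hence $\mathrm{TV}(P^\tau_\theta,Q^\tau)\le\mathbb P_\theta(D)$. Writing $\pi_t=\mathbb P(\theta=+1\mid\mathcal G^f_t)$, Bayes' rule gives
$$\mathbb E(\pi_\tau-\pi_T)^2\le\mathbb E|\pi_\tau-\pi_T|=2\pi_T(1-\pi_T)\,\mathrm{TV}(P_{+1}^\tau,P_{-1}^\tau)\le2\,\mathbb P(D).\tag{7}$$

For a reader $t$ of community $f$ with $T<t\le\tau$, put $q_t=\mathbb P(a_t=-1\mid\mathcal G^f_{t-1})$. We have $\pi_{t-1}>p$. The reader knows $\mathcal G^f_{t-1}$ and acts optimally, so $\mathbb P(\theta=+1\mid a_t=-1,\mathcal G^f_{t-1})\le1/2$. Thus
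$$\operatorname{Cov}\big(\mathbf 1_{\theta=+1},\mathbf 1_{a_t=-1}\mid\mathcal G^f_{t-1}\big)\le-(p-\tfrac12)q_t.$$
Replacing $\mathbf 1_{a_t=-1}$ by $\mathbf 1_{x_t<0}$ multiplies this covariance by the positive constant $Q_-(x<0)-Q_+(x<0)$. We may then replace $\mathbf 1_{\theta=+1}$ by its conditional expectation $\pi_t$. Cauchy–Schwarz yields
$$\mathbb E[(\pi_t-\pi_{t-1})^2\mid\mathcal G^f_{t-1}]\ge cq_t^2.$$

The chain rule, (1), orthogonality of martingale increments, (7) and (6) now give
$$\mathrm{KL}(P^\tau\|Q^\tau)\le C\,\mathbb E\sum_{T<t\le\tau}q_t^2\le C\,\mathbb E(\pi_\tau-\pi_T)^2\le CM,$$
where the sum is over readers of $f$. Let $u=P^\tau(\tau<\infty)$ and $v=Q^\tau(\tau<\infty)$. Data processing gives $u\log(u/v)-u\le CM$. Since $u\ge M$, we conclude that $v\ge cu\ge cM$.

It remains to land in $[-b,b]$. Consider a step at which some value of the report takes the belief to $b$ or below. By Lemma A.1, the values that take it into $[-b,b]$ contain either one of the half-lines $x\le-1$ and $x\ge1$, or a subinterval of $[-1,1]$ of length $2b/\varepsilon$. They therefore have $Q_+$-probability at least $c$. Summing over steps shows that the first exit lands in $[-b,b]$ with probability at least $cv$. ∎

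**Completion of the proof.** Suppose there are infinitely many communities. For even $T$, define
$$S_T=\mathbb P(\text{some agent after }T\text{ is responsive}\mid\mathcal F_T),\qquad M_T=\mathbb P(a_\infty=-1\mid\mathcal F_T).$$
We always have $S_T>0$. Indeed, some community has its whole archive and all its members after $T$. If all the reports seen by its first local are close enough to zero, Lemma A.1 makes her responsive.

Assume that the record is not revealing. By symmetry, there is $L$ such that $E=\{b<\ell_\infty\le L\}$ has probability $3\eta>0$. Fix $d$ communities, with $d$ to be chosen below.

On $E$, only finitely many agents are responsive. Dominated convergence for conditional expectations along a filtration therefore gives $S_T\to0$ almost surely on $E$. Together with (5), this shows that for large $T$, with probability at least $2\eta$,
$$b<\ell_T\le L,\qquad 0<S_T<\tfrac12,\qquad \lambda_T^f>b\ \text{ for all $d$ communities}.$$
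Since $M_T^f=\mathbb E[M_T\mid\mathcal G^f_T]$, we have $\mathbb E[M_T/M^f_T]\le1$, with the convention $0/0=0$. By Markov's inequality, a set of these histories with positive probability also satisfies
$$\sum_fM_T/M_T^f\le d/\eta.$$
Fix such a history.

The public belief stays at $\ell_T$ until the first responsive agent arrives. Lemma C.1(b) therefore gives $M_T\ge c_LS_T>0$. By the inequality between arithmetic and harmonic means,
$$\sum_fM_T^f\ge d\eta M_T\ge d\eta c_LS_T.$$

Let $E_f$ be the event of Lemma C.2 when the future reports of $f$ are taken to be $1+\xi_t$. Given $\mathcal F_T$, these events are independent, since they involve disjoint noise variables.

If nobody after $T$ is responsive, then all readers play $+1$, and the actual reports of $f$ equal $1+\xi_t$ until its belief leaves $(b,\infty)$. On $E_f$, the next local would then be responsive. Hence each $E_f$ forces a responsive agent, and
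$$S_T\ge1-\prod_f(1-cM^f_T)\ge1-\exp(-c\,c_L\eta\,dS_T).$$
Choose $d$ so that $c\,c_L\eta d\ge2$. Then $S_T\ge1-e^{-2S_T}$, which is false for $0<S_T<1/2$. The record is therefore revealing, and readers' errors tend to zero.

If $m_f\to\infty$, the number of readers observed by local $n$ tends to infinity with $n$. Lemma A.4(b), applied to those readers, shows that locals' errors tend to zero as well. Otherwise, infinitely many locals see boundedly many reports. Their views have bounded KL divergence by Lemma A.1 and the chain rule, so Lemma A.4(a) rules out asymptotic learning. ∎

## D. Proof of Theorem 3.3 and Corollary 3.4: Exact Criterion and Speed of Learning

We allow unbounded signals up to and including (10), which is reused in Appendix E.

For $k$ reports, put $Y=\varepsilon\sum_i\hat x_i=\log(dQ_+^k/dQ_-^k)$. Direct integration gives $\int\sqrt{\psi_+\psi_-}=e^{-I(\varepsilon)}$. Let $Q_0$ have density $e^{I(\varepsilon)}\sqrt{\psi_+\psi_-}$. Then
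$$dQ_\pm^k=e^{-kI(\varepsilon)}e^{\pm Y/2}\,dQ_0^k.$$
Under $Q_0$, the summands of $Y$ are bounded, symmetric and nonlattice, with positive density near zero.

The nonlattice local limit theorem states that $\sqrt k$ times the probability of a fixed bounded open interval tends to a positive limit (Durrett 2019, Chapter 3). The Berry–Esseen theorem bounds the probability of every unit interval by $C/\sqrt k$. Hence, for all $k\ge1$,
$$Q^k_\pm(|Y|\le\beta/2)\ge c\delta(k),\qquad Q_\pm^k(\pm Y\le0)\le C\delta(k).\tag{8}$$

Let $H_j$ be the sign of $\ell_{n_{j-1}}$, with $n_0=0$ and $\operatorname{sign}0=+1$. Set
$$U_j=\min\Big\{1,\sum_{t\text{ reader in round }j}g_t^2\Big\},\qquad u_j=\mathbb EU_j.$$
Let $\mu_j$ be the conditional law of the $j$th digest given $\theta$ and $\mathcal F_{n_{j-1}}$.

**Lemma D.1 (A Digest Is Nearly Pure Noise).** *Both $h^2(\mu_j,Q^{k_j}_{H_j})$ and the conditional probability that $H_j\ell_{n_j-1}<0$ are at most $C\,\mathbb E_\theta[U_j\mid\mathcal F_{n_{j-1}}]$.*

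*Proof.* Take $H_j=+1$, and condition on $\theta$ and the past. By Lemmas A.1 and A.2, there is $v\in(0,1]$ such that a reader with $g_t^2<v$ has $|\ell_{t-1}|>\beta$ and moves $\ell$ by less than $\beta$.

Let $\sigma$ be the first reader at whom the round's cumulative sum of $g_t^2$ reaches $v$. This time is predictable, and it exists with probability at most $\mathbb EU_j/v$. Reports before $\sigma$ leave $\ell\ge0$, which proves the second bound.

Let $\mu'$ follow $\mu_j$ before $\sigma$ and draw from $Q_+$ from $\sigma$ onward. Then $\mathrm{TV}(\mu_j,\mu')\le\mathbb EU_j/v$. By Lemma A.2 and (1),
$$\mathrm{KL}(\mu'\|Q_+^{k_j})\le C\,\mathbb E\sum_{t<\sigma}g_t^2\le C\,\mathbb EU_j.$$
The triangle inequality for $h$ completes the proof. ∎

**Lemma D.2 (Balanced Digests Create Doubt).** *Let $A_j$ be the set of digests at which the skimmer has $|\lambda_{n_j}|\le\beta$. Then*
$$r_j:=\min_\pm Q_\pm^{k_j}(A_j)\ge c\delta(k_j)-Cu_j.\tag{9}$$

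*Proof.* Let $p_\theta$ be the density of the digest in state $\theta$, and let $\tilde p_\theta$ be the density of $\mathbb E_\theta[Q^{k_j}_{H_j}]$. Lemma D.1 and joint convexity give $h^2(p_\theta,\tilde p_\theta)\le Cu_j$.

On $Z=\{|Y|\le\beta/2\}$, all mixtures of $Q_+^{k_j}$ and $Q_-^{k_j}$ have densities within a factor $e^{\beta/2}$ of one another. On $Z\setminus A_j$, we also have $|\log(p_{+1}/p_{-1})|>\beta$. At each such point, therefore, $|\log(p_\theta/\tilde p_\theta)|>\beta/4$ for some $\theta$, and for that state
$$(\sqrt{p_\theta}-\sqrt{\tilde p_\theta})^2\ge c\tilde p_\theta.$$
Integration gives $Q_\pm^{k_j}(Z\setminus A_j)\le Cu_j$. Subtract this from the first bound in (8). ∎

**Lower bound on information.** Put $X_j=\min\{1,V_{n_j}-V_{n_{j-1}}\}$. Then $X_j\ge U_j$, and $X_j\ge g_0^2$ when the digest lies in $A_j$. Lemma D.1 gives
$$r_j\le2\mu_j(A_j)+2h^2(\mu_j,Q^{k_j}_{H_j})\le C\,\mathbb E_\theta[X_j\mid\mathcal F_{n_{j-1}}].$$
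Thus the conditional mean of $e^{-c_0(V_{n_j}-V_{n_{j-1}})}$ is at most $1-cr_j$. Iterating, $\mathbb Ee^{-c_0V_{n_j}}\le\exp(-c\sum_{i\le j}r_i)$. Cauchy–Schwarz, the supermartingale of Lemma A.3 and (9) now yield
$$\mathbb Ee^{-\theta\ell_{n_j}/4}\le\big(\mathbb Ee^{-c_0V_{n_j}}\big)^{1/2}\le\exp\Big(-c\Delta_j+C\sum_{i\le j}u_i\Big).\tag{10}$$

Now assume that signals are bounded. A reader has $g_t=0$ unless $|\ell_{t-1}|\le b$. By (2), the sum of $\mathbb Eg_t^2$ over all readers is at most $C$. In particular, $\sum_ju_j\le C$.

Markov's inequality in (10) proves the stated error bound. Jensen's inequality gives $\mathbb E[\theta\ell_{n_j}]\ge c\Delta_j-C$. The first agent alone contributes a positive constant to this expectation, so it is at least $c(1+\Delta_j)$.

**Upper bound on information.** By Lemma A.3, it remains to bound the skimmers' contribution to $\mathbb EV_n$. Let $G_j$ be the sign of $Y$ in the $j$th digest. Lemma D.1 and (8) give
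$$\mathbb P(G_j\ne H_j)\le C\delta(k_j)+Cu_j.\tag{11}$$
When $g_{n_j}\ne0$, the skimmer's view assigns probability at least $1/(1+e^b)$ to $G_j\ne\theta$. Hence
$$\mathbb Eg_{n_j}^2\le(1+e^b)\,\mathbb E[g_{n_j}^2;G_j\ne\theta].$$
If $G_j\ne\theta$, then $G_j\ne H_j$, or $H_j\ell_{n_j-1}<0$, or $\theta\ell_{n_j-1}\le0$. Using (11), Lemma D.1 and (2) for these three events, respectively, we obtain
$$\sum_{i\le j}\mathbb Eg_{n_i}^2\le C(1+\Delta_j).$$

**The criterion.** If $\Delta_j$ is bounded, (3) and Lemma A.4(a) show that the record is not revealing and that $\inf_ne_n>0$.

If $\Delta_j\to\infty$, then (10) and convergence of the posterior give $\theta\ell_n\to\infty$ almost surely. Readers then learn. If also $k_j\to\infty$, then (11) gives
$$e_{n_j}\le\mathbb P(G_j\ne\theta)\le\mathbb P(H_j\ne\theta)+C\delta(k_j)+Cu_j\to0.$$
If $k_j\not\to\infty$, Lemma A.4(a) applies to infinitely many skimmers, as in Appendix C. This proves Theorem 3.3. ∎

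For randomized response, $\psi_+/\psi_-=e^{\varepsilon x}$ on $\{-1,+1\}$, and $Q_0$ is uniform. For even $k$, (8) follows from Stirling's formula and the event $Y=0$, with $I(\varepsilon)=\log\cosh(\varepsilon/2)$. The divergence and increment bounds of Lemma A.1 are unchanged, and the proof above uses no steering. It therefore applies to this mechanism too.

*Proof of Corollary 3.4.* Here $n_j\asymp j\log j$ and $\delta(k_j)\asymp j^{-\kappa I(\varepsilon)}/\sqrt{\log j}$. The series diverges exactly when $\kappa I(\varepsilon)\le1$. When it converges, $\inf_ne_n>0$.

Suppose $\kappa I(\varepsilon)<1$, so that $\Delta_j=n_j^{1-\kappa I(\varepsilon)+o(1)}$. Each reader in round $j$ errs with probability at most $Ce^{-c\Delta_{j-1}}$. By guessing $G_j$, the skimmer errs with probability at most $C\delta(k_j)+Ck_je^{-c\Delta_{j-1}}$. The expected number of mistakes through round $j$ is therefore $O(\Delta_j)$.

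Conversely, an agent with $|\lambda_t|\le b$ errs with conditional probability at least $1/(1+e^{2b})$. Thus $e_t\ge c\,\mathbb Eg_t^2$, and Lemma A.3 and Theorem 3.3 give the matching lower bound. ∎

## E. Proof of Theorem 4.1: Expected Stopping Times

For Gaussian signals, the usual tail estimates give two facts about an agent with social log-likelihood ratio $\lambda$. She acts against its sign with probability at most $Ce^{-c\lambda^2}$ in either state. The likelihood ratio of either action is within a factor $Ce^{|\lambda|}$ of one.

(a) Without noise, the KL divergence of action $t$ is consequently at most $Ce^{|\lambda_t|}\eta_t$, and also at most $Ce^{-c\lambda_t^2}$. By (4),
$$\mathbb E[\theta\ell_n]\le Ce^{2\Lambda}+Cne^{-c\Lambda^2}.$$
Taking $\Lambda^2=(\log n)/c$ bounds this by $\exp(C\sqrt{\log n})$ for large $n$. By (3), $\mathbb P(\tau_B\le n)\le1/2$ for $n=\lfloor\exp(c\log^2B)\rfloor$, with $c$ small and $B$ large. Reducing $c$ proves (a).

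(b), (c) Split the readers according to whether $|\ell_{t-1}|\le\Lambda$. Then (2) gives
$$\sum_{i\le j}u_i\le Ce^{\Lambda/2}+Cn_je^{-c\Lambda^2}.$$
With the same choice of $\Lambda$, this is $n_j^{o(1)}$. For bounded signals the sum is $O(1)$.

In both (b) and (c), $n_j=j^{1+o(1)}$ and $\Delta_j\ge j^{1-\kappa I(\varepsilon)-o(1)}$, where $\kappa=0$ in (b). So (10) gives, for all sufficiently large $j$,
$$\mathbb P(\tau_B>n_j)\le\mathbb P(\theta\ell_{n_j}<B)\le\exp(B/4-c\Delta_j).$$
Summing these tail probabilities proves (c). If the $k_j$ are bounded, then $\Delta_j$ and $n_j$ are both of order $j$, and the sum is $O(B)$. The matching lower bound is $\tau_B\ge B/\varepsilon$. ∎

## F. Proof of Theorem 4.2: Asymptotic Learning under Personalized Privacy

Put $W_n=\sum_{m\in N(n)}\varepsilon_m^2$.

Suppose first that $W_n$ is bounded along a subsequence. Given earlier observed reports, report $m$ has likelihood ratio in $[e^{-\varepsilon_m},e^{\varepsilon_m}]$. Its conditional KL divergence is at most $(e^{\varepsilon_m}-1)^2\le e^{2\bar\varepsilon}\varepsilon_m^2$. By the chain rule and Lemma A.4(a), $e_n$ is bounded away from zero along that subsequence.

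Now suppose $W_n\to\infty$, and put $e^*=\limsup_ne_n\le1/2$. Let $z_n$ be the Bayes error from agent $n$'s view alone. In Lemma A.4(b) with $A=N(n)$, the total weight of any fixed finite set of agents tends to zero. Therefore $\limsup_nz_n\le e^*$.

Let $R(\pi)$ be the Bayes error from one signal when the prior is $\pi$. This function is continuous, concave and symmetric about $1/2$, hence nondecreasing on $[0,1/2]$. Unbounded signals imply $R(\pi)<\pi$ for $0<\pi\le1/2$.

If $\pi_n$ is the posterior given agent $n$'s view, Jensen's inequality gives
$$e_n=\mathbb E\,R(\min\{\pi_n,1-\pi_n\})\le R(z_n).$$
Taking upper limits yields $e^*\le R(e^*)$, so $e^*=0$. ∎
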